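# A 4.4-Approximation for Fault-Tolerant $k$-Median

Claude

*Autonomous unpublished manuscript*

**Abstract.** In fault-tolerant $k$-median we open $k$ facilities, and each client $j$ pays the sum of its distances to its $r_j$ nearest open facilities. For arbitrary requirements $r_j$, the best previously known approximation ratio is 93, due to Hajiaghayi, Hu, Li, Li and Saha. We give a deterministic 4.4-approximation relative to the natural linear program. The algorithm is greedy: it repeatedly opens the facility that minimizes the value of a linear program in which connections to unopened facilities are charged 4.4 times their length. The same ratio holds for metric OWA $k$-median, where the previous ratio was also 93.

## 1. Introduction

We are given finite sets $F$ of facilities and $C$ of clients in a metric space with distance $d$. Distinct points may be co-located. We are also given integers $k$ and $r_j$ with $1\le r_j\le k\le |F|$. Write $y(A)=\sum_{i\in A}y_i$ and $t^+=\max\{t,0\}$, and let

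$$\mathcal P_k=\{y\in[0,1]^F: y(F)=k\}.$$

For a point $j$, an integer $1\le r\le k$ and $y\in\mathcal P_k$, define

$$\operatorname{cost}_{j,r}(y)=\min\Big\{\sum_{i\in F}u_i\,d(j,i):\ 0\le u\le y,\ u(F)=r\Big\}.$$

We identify a set $S$ of $k$ facilities with its indicator vector. Then $\operatorname{cost}_{j,r}(S)$ is the sum of the distances from $j$ to its $r$ nearest facilities in $S$. The *fault-tolerant $k$-median problem* asks for a set $S$ of $k$ facilities minimizing $\sum_j\operatorname{cost}_{j,r_j}(S)$. Minimizing the same function over $\mathcal P_k$ is the natural LP relaxation.

### Previous results

Hajiaghayi, Hu, Li, Li and Saha [1] gave the first constant-factor approximation for arbitrary requirements, with ratio 93. To my knowledge this ratio has not been improved. Byrka, Skowron and Sornat [2] extended it to metric OWA $k$-median, defined in Corollary 3 below. For the special case where all $r_j$ are equal, Swamy and Shmoys [3] gave a 4-approximation. Deng [4] obtained constant factors for matroid and knapsack variants.

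Much more is known for ordinary $k$-median, where every $r_j=1$. There are $(2+\varepsilon)$-approximations [5, 6] and a 1.9999-approximation [7]. A recent preprint [8] gives ratio $1+2/e+\varepsilon$, matching the hardness bound of [9].

These results do not cover fault tolerance. In the roundings of [6, 7, 8], opening one facility may delete many units of fractional opening. One facility can replace all of that mass for a client with $r_j=1$, but not for a client that needs several distinct facilities.

### New results

**Theorem 1.** There is a deterministic polynomial-time algorithm that, given an instance with client weights $\omega_j\ge0$ and opening costs $f_i\ge0$, returns a set $S$ of exactly $k$ facilities such that, for every $y\in\mathcal P_k$,

$$f(S)+\sum_{j\in C}\omega_j\operatorname{cost}_{j,r_j}(S)\ \le\ \sum_{i\in F}f_iy_i+4.4\sum_{j\in C}\omega_j\operatorname{cost}_{j,r_j}(y).$$

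In particular, fault-tolerant $k$-median with arbitrary requirements has a 4.4-approximation, and its natural LP has integrality gap at most 4.4.

The proof also shows that one rounding distribution works for all clients and all requirements at once.

**Theorem 2.** For every $y\in\mathcal P_k$ there is a distribution over sets $S$ of exactly $k$ facilities such that $\Pr[i\in S]=y_i$ for every $i\in F$, and

$$\mathbb E\operatorname{cost}_{j,r}(S)\le4.4\operatorname{cost}_{j,r}(y)$$

for every point $j$ of the metric space and every $r\in\{1,\dots,k\}$.

**Corollary 3.** Suppose each client $j$ has weights $w_j^1\ge\dots\ge w_j^k\ge0$ and pays, for each $r$, $w_j^r$ times the distance to its $r$-th nearest open facility. This problem has a deterministic 4.4-approximation. It includes metric OWA $k$-median, in which all clients have the same weights.

*Proof.* Put $w_j^{k+1}=0$. The cost of client $j$ is $\sum_r(w_j^r-w_j^{r+1})\operatorname{cost}_{j,r}(S)$. Replace $j$ by $k$ weighted clients and apply Theorem 1. ∎

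The integrality gap is at least 2 already for ordinary $k$-median (see [10]), so it now lies between 2 and 4.4. Theorem 1 does not improve the ratio 4 of [3] for equal requirements.

### Approach and credit

We use several ideas from earlier work:

- Byrka et al. [6] round by opening one facility at a time and deleting nearby fractional mass. Their potential charges fractional connections more than integral ones.
- Tapering the deleted fraction with distance appears in [8].
- Hajiaghayi, Mahdian and Mirrokni [11] use the proportional updates and the mixture of two reassignments that we use in Section 6.
- Greedily chosen bundles of unit mass are used by Yan and Chrobak [12] and in [1].

The new ingredient is a step in which **every opening deletes exactly one unit of mass**. An opened facility first takes a tapered amount of mass from its neighbourhood. It takes the rest from one fixed bundle of smallest radius. The deletions form a stochastic matrix, and we draw the facility to open from a stationary distribution of this matrix, which preserves marginals.

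The main difficulty is that facilities far from the bundle may take mass from it. We control this in Section 5 by showing that an associated random walk has small expected displacement.

The proofs are self-contained. Throughout,

$$\alpha=4.4,\qquad \Lambda=2.75,\qquad \eta=0.725,\qquad\text{so that}\qquad \Lambda=2+\eta+\tfrac1{40}.$$

## 2. The algorithm

A *state* is a pair $(O,z)$, where $O\subseteq F$ is the set of open facilities, $z\in[0,1]^F$ vanishes on $O$, and $|O|+z(F)=k$. For a point $j$ and an integer $1\le r\le k$, define the potential

$$\Phi_{j,r}(O,z)=\min\Big\{\sum_{o\in O}\xi_o\,d(j,o)+\alpha\sum_{i\in F}u_i\,d(j,i):\ \xi\in[0,1]^O,\ 0\le u\le z,\ \xi(O)+u(F)=r\Big\}.$$

Thus $\Phi_{j,r}(\emptyset,y)=\alpha\operatorname{cost}_{j,r}(y)$, and $\Phi_{j,r}(S,0)=\operatorname{cost}_{j,r}(S)$ when $|S|=k$. For $|O|\le k$ let

$$G(O)=f(O)+\min_{z:\ (O,z)\text{ is a state}}\Big(\sum_{i}f_iz_i+\sum_{j}\omega_j\Phi_{j,r_j}(O,z)\Big).$$

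This is the value of a feasible linear program of polynomial size.

> **Algorithm.** Start with $O=\emptyset$. While $|O|<k$, add to $O$ a facility $h\notin O$ that minimizes $G(O\cup\{h\})$. Return $O$.

The algorithm solves at most $k|F|$ linear programs. Its analysis rests on the following lemma. The random step in the lemma is used only in the analysis.

**Lemma 4 (one step).** Let $(O,z)$ be a state with $|O|<k$, and let $V=\{i:z_i>0\}$. There are a random facility $h\in V$ and vectors $\mu_h=(\mu_{hi})_{i\in F}$ such that:

- **(a)** $0\le\mu_h\le z$, $\mu_h(F)=1$ and $\mu_{hh}=z_h$. Hence $(O\cup\{h\},z-\mu_h)$ is a state.
- **(b)** $\mathbb E\,\mu_{hi}=\Pr[h=i]$ for every $i\in F$.
- **(c)** $\mathbb E\,\Phi_{j,r}(O\cup\{h\},z-\mu_h)\le\Phi_{j,r}(O,z)$ for every point $j$ and every $r\in\{1,\dots,k\}$.

*Proof of Theorem 1.* Let $|O|<k$, and apply Lemma 4 to a vector $z$ attaining $G(O)$. By (b), the step preserves $f(O)+\sum_if_iz_i$ in expectation. Together with (a) and (c), this gives $\mathbb E\,G(O\cup\{h\})\le G(O)$. So $G$ never increases during the algorithm, and the output satisfies $G(S)\le G(\emptyset)$. In the inequality of Theorem 1, the left side equals $G(S)$ and the right side is at least $G(\emptyset)$. ∎

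*Proof of Theorem 2.* Start from $(\emptyset,y)$ and apply the random step $k$ times, ending in a state $(S,0)$. By (b), the vector $\mathbf 1_O+z$ is a martingale. By (c), every $\Phi_{j,r}$ is a supermartingale. ∎

The rest of the paper proves Lemma 4.

## 3. The taper function

For $t\ge0$ define

$$\theta_1(t)=\begin{cases}\dfrac{55-88t}{55-68t}&t\le5/8,\\[4pt]0&t>5/8,\end{cases}\qquad
\theta_2(t)=\begin{cases}\dfrac{9-9t}{9-2t}&t\le1,\\[4pt]0&t>1,\end{cases}$$

and let $\theta=\max\{\theta_1,\theta_2\}$. The two fractions equal $1-\frac{20t}{55-68t}$ and $1-\frac{7t}{9-2t}$. Hence $\theta$ is nonincreasing, $\theta(0)=1$, and $\theta(t)=0$ for $t\ge1$.

**Lemma 5.** For all $a,x,s,t\ge0$:

- **(T1)** $\big(1-\theta(a+x)\big)\big(\Lambda-(\alpha-1)a-(\alpha x-a)^+\big)^+\le\theta(a+x)\big(x+(\alpha-2)a\big)$.
- **(T2)** $t\,\theta(t)\le0.29$.
- **(T3)** $\theta(s)+\theta(t)\le1.2$ if $s+t\ge1$.
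- **(T4)** $\theta(t)\,(t+\eta-1)^+\le1-\theta(t)$.
- **(T5)** $\theta(t)\,(t-\tfrac34)\le\tfrac1{40}(1-\theta(t))$.

*Proof.* For (T1), fix $t=a+x$ and write $\theta=\theta(t)$. The right side of (T1) is nonnegative, so it suffices to show that

$$H=\theta\,\big(x+(\alpha-2)a\big)+(1-\theta)\big((\alpha-1)a+(\alpha x-a)^+-\Lambda\big)\ge0 .$$

On the segment $a+x=t$, the function $H$ is affine on each side of the point $a=\alpha x$. So we need only check that point and the two endpoints.

At $a=0$ we have $H=\theta t+(1-\theta)(4.4t-2.75)$. This is nonnegative for $t\ge5/8$. For $t<5/8$, the inequality $H\ge0$ is equivalent to $\theta\ge\theta_1(t)$.

At $a=\alpha x$, the quantities $x+(\alpha-2)a$ and $(\alpha-1)a$ equal $\frac{57.8}{27}t$ and $\frac{74.8}{27}t$. At $x=0$ they equal $2.4t$ and $3.4t$. In both cases they are at least $\frac79\Lambda t$ and $\Lambda t$ respectively, so

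$$H\ge\Lambda\big(\tfrac79\theta t-(1-\theta)(1-t)\big).$$

This is nonnegative for $t\ge1$. For $t<1$, its nonnegativity is equivalent to $\theta\ge\theta_2(t)$. This proves (T1).

For the other claims, consider the inequalities below, with $t\in[0,5/8]$ for $\theta_1$ and $t\in[0,1]$ for $\theta_2$. After clearing the positive denominator, each says that the listed quadratic is nonnegative. This holds because each discriminant is negative.

| Inequality | Quadratic | Discriminant |
|---|---|---|
| $t\,\theta_1(t)\le0.29$ | $88t^2-74.72t+15.95$ | $-31.3216$ |
| $t\,\theta_2(t)\le0.29$ | $9t^2-9.58t+2.61$ | $-2.1836$ |
| $\theta_1(t)\le1.13-t$ | $68t^2-43.84t+7.15$ | $-22.8544$ |
| $\theta_2(t)\le1.07-t$ | $2t^2-2.14t+0.63$ | $-0.4604$ |
| $40\,\theta_2(t)(t-\frac34)\le1-\theta_2(t)$ | $360t^2-623t+270$ | $-671$ |

The first two rows give (T2).

For $t\ge1/2$ we have $20(9-2t)\ge7(55-68t)$, and therefore $\theta(t)=\theta_2(t)$. The third and fourth rows now give $\theta(t)\le1.13-t$ on $[0,1]$ and $\theta(t)\le1.07-t$ on $[1/2,1]$.

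Claim (T3) is trivial if $\max\{s,t\}\ge1$. Otherwise, one of $s,t$ lies in $[1/2,1]$, and $\theta(s)+\theta(t)\le2.2-s-t\le1.2$.

For $t\le1$ we have $\theta(t)(t+\eta)\le(1.13-t)(t+0.725)\le(1.855/2)^2<1$. This gives (T4), which is trivial for $t>1$.

Claim (T5) is trivial unless $3/4<t<1$, where it is the last row. ∎

## 4. Construction of the step

Fix a state $(O,z)$ with $|O|<k$, so that $z(V)\ge1$. Let $D$ be the least radius of a closed ball that is centred in $V$ and has $z$-mass at least 1. Let $c$ be the centre of such a ball.

**The case $D=0$.** Let $A=\{i\in V:d(c,i)=0\}$, so $z(A)\ge1$. For each $h\in A$ choose any $\mu_h$ that is supported on $A$ and satisfies (a). Draw $h$ from a stationary distribution of the stochastic matrix $(\mu_{hi})_{h,i\in A}$. This gives (b). A client loses at most one unit of fractional assignment, and it can reassign that amount to $h$ at the same distance. This gives (c).

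**The case $D>0$.** Lemma 4 is invariant under scaling the metric, so from now on assume $D=1$. Sums over facilities range over $V$ unless stated otherwise. Let $B(h)=\{i\in V:d(h,i)<1\}$. By the minimality of $D$,

$$z(B(h))<1\qquad\text{for every }h\in V.\tag{1}$$

Choose a vector $U$ with $0\le U\le z$ and $U(V)=1$, supported within distance 1 of $c$. This is the bundle. Its support $T$ has diameter at most 2.

For $h,i\in V$ put

$$K_{hi}=z_i\,\theta(d(h,i)),\qquad q_h=1-\sum_iK_{hi}.$$

We have $K_{hi}=0$ for $i\notin B(h)$. So (1) gives $q_h>0$ and

$$q_h\ge\sum_{i\in B(h)}z_i\big(1-\theta(d(h,i))\big).\tag{2}$$

The continuous function $\lambda\mapsto\sum_i\max\{K_{hi},\lambda U_i\}$ is less than 1 at $\lambda=0$ and at least 1 at $\lambda=1$. Choose $\lambda_h\in(0,1]$ at which it equals 1, and set

$$\mu_{hi}=\max\{K_{hi},\ \lambda_hU_i\},$$

with $\mu_{hi}=0$ for $i\notin V$. Since $K_{hh}=z_h$, property (a) holds.

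The matrix $\mu=(\mu_{hi})_{h,i\in V}$ is stochastic. Let $\pi$ be any probability vector with $\pi\mu=\pi$, and **draw $h$ from $\pi$**. Then (b) holds, and only (c) remains.

We record one more fact. Summing the identity $\max\{K_{hi},\lambda_hU_i\}+\min\{K_{hi},\lambda_hU_i\}=K_{hi}+\lambda_hU_i$ over $i$ gives $\lambda_h=q_h+\sum_i\min\{K_{hi},\lambda_hU_i\}$. Hence

$$q_h\le\lambda_h\le q_h+\sum_{i\in T}K_{hi}.\tag{3}$$

## 5. Two lemmas on a random walk

Consider the walk on $V$ that, when at $h$, moves to $i$ with probability $K_{hi}$ and stops with probability $q_h$. Let $Z$ be the point where it stops. Write $\mathbb E_h$ for expectation when the walk starts at $h$.

All row sums of $K$ are less than 1. So the matrix $N=(I-K)^{-1}=\sum_{n\ge0}K^n$ exists and is nonnegative, and $Nq=\mathbf 1$. For any $g:V\to\mathbb R$ we have $\mathbb E_h\,g(Z)=(N(qg))_h$, where $qg$ is the pointwise product.

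The walk may take very many steps, but its expected displacement is small.

**Lemma 6.** For every $h_0\in V$, we have $\mathbb E_{h_0}\,d(h_0,Z)\le\eta$.

*Proof.* Let $g_i=d(h_0,i)$, and define the one-step drift $\delta_h=\sum_iK_{hi}(g_i-g_h)$. Then $\delta=qg-(I-K)g$, so

$$N(qg)-g=N\delta=\delta+NK\delta.\tag{4}$$

By the triangle inequality, (T2) and (1), we have $\delta_h\le0.29$ for every $h$. We will prove that

$$(K\delta)_h\le\tfrac32\cdot0.29\,q_h\qquad\text{for every }h\in V.\tag{5}$$

Since $N\ge0$, $Nq=\mathbf 1$ and $g_{h_0}=0$, evaluating (4) at $h_0$ then gives $\mathbb E_{h_0}\,g(Z)\le\frac52\cdot0.29=\eta$.

To prove (5), fix $h$ and put $\tau_i=\theta(d(h,i))$. Then

$$(K\delta)_h=\sum_{i,l}z_iz_l\,\tau_i\,\theta(d(i,l))\,(g_l-g_i)=\sum_{i,l}z_iz_l\,(\tau_i-\tau_l)^+\,\theta(d(i,l))\,(g_l-g_i).$$

The second equality combines the terms $(i,l)$ and $(l,i)$. By (T2), and because $\theta$ vanishes on $[1,\infty)$,

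$$(K\delta)_h\le0.29\sum_{i\in B(h)}z_i\sum_{l\in B(i)}z_l\,(\tau_i-\tau_l)^+.\tag{6}$$

Define a random variable $X$ as follows. For each $i\in B(h)$, with probability $z_i$ set $X=d(h,i)$. With the remaining probability set $X=1$. This is well defined by (1), and $\mathbb E[1-\theta(X)]=q_h$. Let $X'$ be an independent copy of $X$, and define

$$J(s,t)=\begin{cases}(\theta(s)-\theta(t))^+&\text{if }s+t<1,\\ \theta(s)&\text{if }s+t\ge1.\end{cases}$$

Fix $i\in B(h)$ and let $s=d(h,i)$. The set $A=\{l\in V:d(h,l)<1-s\}$ is contained in $B(i)$, and $z(A)=\Pr[X'<1-s]$. Applying (1) at $i$ gives

$$z(B(i)\setminus A)\le1-z(A)=\Pr[X'\ge1-s].$$

For $l\in B(i)\setminus A$ we use $(\tau_i-\tau_l)^+\le\theta(s)$. It follows that the inner sum in (6) is at most $\mathbb E\,J(s,X')$. Since $J\ge0$, the double sum is at most $\mathbb E\,J(X,X')$.

Finally, for all $s,t\ge0$,

$$J(s,t)+J(t,s)\le\tfrac32\big(2-\theta(s)-\theta(t)\big).$$

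Indeed, if $s+t<1$, the left side is $|\theta(s)-\theta(t)|\le(1-\theta(s))+(1-\theta(t))$. If $s+t\ge1$, the inequality is equivalent to (T3). Taking expectations and using symmetry gives $\mathbb E\,J(X,X')\le\frac32q_h$, which proves (5). ∎

The next lemma says, roughly, that the openings that take mass from a point of the bundle are on average within distance $\Lambda$ of it. Define

$$\varphi(t)=\begin{cases}0&t<1,\\ \max\{t-\Lambda,\,-1\}&t\ge1.\end{cases}$$

**Lemma 7.** For every $i\in T$, we have $\sum_h\pi_h\lambda_h\,\varphi(d(h,i))\le0$.

*Proof.* Write $t_h=d(h,i)$. Let $\psi(t)=0$ for $t<1$, and $\psi(t)=\max\{t-2-\eta,-1\}$ for $t\ge1$. Note that $\varphi\le\psi$.

**Step 1: $\lambda_h\varphi(t_h)\le q_h\psi(t_h)$ for every $h$.**

If $t_h\le\Lambda$, then $\varphi(t_h)\le0$, and the claim follows from $\lambda_h\ge q_h$.

Suppose $t_h>\Lambda$. Every $l\in T$ has $d(h,l)\ge t_h-2$, so $0<\varphi(t_h)=t_h-\Lambda\le d(h,l)-\frac34$. By (3), (T5) and (2),

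$$(\lambda_h-q_h)\,\varphi(t_h)\le\sum_{l\in T\cap B(h)}z_l\,\theta(d(h,l))\big(d(h,l)-\tfrac34\big)\le\frac{q_h}{40}.$$

Thus $\lambda_h\varphi(t_h)\le q_h(t_h-\Lambda+\frac1{40})=q_h\psi(t_h)$.

**Step 2: $W_h:=\mathbb E_h\,\psi(t_Z)$ is at most $w_h:=(t_h-2)^+$ for every $h$.**

First let $t_h\ge1+\eta$. For every $l\in V$,

$$\psi(t_l)\le w_h+d(h,l)-\eta .$$

If $t_l<1$, this holds because $d(h,l)>\eta$. If $t_l\ge1$, it holds because $t_l\le t_h+d(h,l)$ and $-1\le-\eta$. Taking $l=Z$ and applying Lemma 6 gives $W_h\le w_h$.

Next let $t_h<1+\eta$, so that $w_h=0$. We claim that

$$q_h\psi(t_h)+\sum_lK_{hl}\,w_l\le0.\tag{7}$$

If $t_h<1$, then $\psi(t_h)=0$, and every $l\in B(h)$ has $t_l<2$ and hence $w_l=0$. If $1\le t_h<1+\eta$, then $\psi(t_h)=-1$ and $w_l\le(d(h,l)+\eta-1)^+$. In this case (T4) and (2) give $\sum_lK_{hl}w_l\le q_h$. This proves (7).

Now suppose that $M=\max_h(W_h-w_h)$ is positive. By the first case, a maximizer $h$ has $t_h<1+\eta$. Since $W_h=q_h\psi(t_h)+\sum_lK_{hl}W_l$, inequality (7) gives

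$$M=W_h\le\sum_lK_{hl}(W_l-w_l)\le(1-q_h)M<M,$$

a contradiction.

**Step 3: stationarity.**

The row vector $\sigma=\pi(I-K)=\pi(\mu-K)$ is nonnegative and supported on $T$, and $\pi=\sigma N$. Every $h\in T$ has $t_h\le2$, so $W_h\le0$ by Step 2. Using Step 1,

$$\sum_h\pi_h\lambda_h\varphi(t_h)\le\sum_h\pi_hq_h\psi(t_h)=\sum_{h\in T}\sigma_hW_h\le0.\qquad∎$$

## 6. The potential does not increase in expectation

We now prove Lemma 4(c). Fix $j$ and $r$, and write $d_i=d(j,i)$. Let $(\xi,u)$ attain $\Phi_{j,r}(O,z)$, and put $m=u(V)$. Let

$$\Delta_h=\Phi_{j,r}(O\cup\{h\},z-\mu_h)-\Phi_{j,r}(O,z).$$

We must show that $\sum_h\pi_h\Delta_h\le0$.

### The backup distance

If $m\ge1$, put $b=\infty$, and read every term with the factor $(1-m)^+$ as zero.

If $m<1$, then $\xi(O)=r-m>r-1$, so $|O|\ge r$. Order $O$ by distance from $j$, and let $b$ be the distance to the $r$-th facility. In this case:

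- **(B1)** The first $r$ facilities of $O$ are within distance $b$. Their total unused capacity $\sum(1-\xi_o)$ is at least $r-\xi(O)=m$.
- **(B2)** The facilities after the first $r-1$ are at distance at least $b$. They carry at least $\xi(O)-(r-1)=1-m$ units of $\xi$.

### Two reassignments

Let $\rho_{hi}=\mu_{hi}/z_i\in[0,1]$. When $h$ opens, reduce each $u_i$ to $u_i(1-\rho_{hi})$, which is at most $z_i-\mu_{hi}$. The lost amount $L_h=\sum_iu_i\rho_{hi}$ is at most $m$. It is also at most $\mu_h(V)=1$, because the step deletes exactly one unit. We restore feasibility in two ways.

*First reassignment.* Send the lost amount to $h$. If $b<d_h$, send it instead to the unused capacity in (B1). This gives

$$\Delta_h\le\Delta_h':=\sum_iu_i\rho_{hi}\big(\min\{d_h,b\}-\alpha d_i\big).$$

*Second reassignment.* Choose numbers $0\le v_{hi}\le u_i(1-\rho_{hi})$ with $L_h+\sum_iv_{hi}=\min\{m,1\}$. Then

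$$\sum_iu_i\rho_{hi}+\sum_iv_{hi}+(1-m)^+=1.\tag{8}$$

Send the following to $h$:

- the lost amount $L_h$;
- a further $v_{hi}$ units from each $i$ with $\alpha d_i>d_h$;
- if $m<1$, a further $1-m$ units from the facilities in (B2).

By (8), facility $h$ receives at most one unit. Hence

$$\Delta_h\le\Delta_h'':=\sum_iu_i\rho_{hi}(d_h-\alpha d_i)-\sum_iv_{hi}(\alpha d_i-d_h)^+-(1-m)^+(b-d_h).$$

With $p_h=u_h/z_h\in[0,1]$, we obtain $\Delta_h\le(1-p_h)\Delta_h'+p_h\Delta_h''$.

### Using stationarity

Put $\bar b=\min\{b,\Lambda\}$ and $\ell_i=\bar b-(\alpha-1)d_i$. Since $\pi\mu=\pi$ and $\mu_{hi}p_i=u_i\rho_{hi}$,

$$\sum_h\pi_hp_h\ell_h=\sum_h\pi_h\sum_iu_i\rho_{hi}\ell_i .$$

Adding the left side and subtracting the right side gives

$$\sum_h\pi_h\Delta_h\le\sum_h\pi_h\Big[(1-p_h)\Big(\Delta_h'-\sum_iu_i\rho_{hi}\ell_i\Big)+p_h\Big(\Delta_h''+\ell_h-\sum_iu_i\rho_{hi}\ell_i\Big)\Big].\tag{9}$$

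The expression multiplying $1-p_h$ equals $\sum_iu_iP_{hi}$, where

$$P_{hi}=\rho_{hi}\big(\min\{d_h,b\}-d_i-\bar b\big).$$

In the expression multiplying $p_h$, multiply $\ell_h$ by the left side of (8) and collect terms. The result is

$$-\sum_iu_i\rho_{hi}\big(d_i+(\alpha-2)d_h\big)+\sum_iv_{hi}\big(\ell_h-(\alpha d_i-d_h)^+\big)+(1-m)^+\big(\bar b-b-(\alpha-2)d_h\big).$$

The last term is nonpositive. Since $\bar b\le\Lambda$ and $0\le v_{hi}\le u_i(1-\rho_{hi})$, the whole expression is at most $\sum_iu_iQ_{hi}$, where

$$Q_{hi}=-\rho_{hi}\big(d_i+(\alpha-2)d_h\big)+(1-\rho_{hi})\big(\Lambda-(\alpha-1)d_h-(\alpha d_i-d_h)^+\big)^+ .$$

So (9) implies

$$\sum_h\pi_h\Delta_h\le\sum_iu_i\sum_h\pi_h\max\{P_{hi},Q_{hi}\}.\tag{10}$$

### Bounding the terms

The quantity $Q_{hi}$ is nonincreasing in $\rho_{hi}$, and $\rho_{hi}\ge\theta(d(h,i))\ge\theta(d_h+d_i)$. So (T1), with $a=d_h$ and $x=d_i$, gives $Q_{hi}\le0$ for all $h$ and $i$.

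If $b\le\Lambda$, then $\bar b=b$, so also $P_{hi}\le0$, and (10) completes the proof.

Otherwise $\bar b=\Lambda$. We claim that

$$\max\{P_{hi},Q_{hi}\}\le\frac{U_i}{z_i}\,\lambda_h\,\varphi(d(h,i)).\tag{11}$$

Let $t=d(h,i)$. Since $d_h-d_i\le t$, we have $P_{hi}\le\rho_{hi}(t-\Lambda)$. There are two cases.

- If $t<1$, both $P_{hi}$ and $Q_{hi}$ are nonpositive and $\varphi(t)=0$. So (11) holds.
- If $t\ge1$, then $K_{hi}=0$, so $\rho_{hi}=\lambda_hU_i/z_i$. Also $d_h+d_i\ge1$, so $\theta(d_h+d_i)=0$, and (T1) shows that the second term of $Q_{hi}$ vanishes. Thus $Q_{hi}\le-\rho_{hi}(d_i+d_h)\le-\rho_{hi}$. Hence $\max\{P_{hi},Q_{hi}\}\le\rho_{hi}\max\{t-\Lambda,-1\}$, which is (11).

Combining (10), (11) and Lemma 7,

$$\sum_h\pi_h\Delta_h\le\sum_{i\in T}\frac{u_iU_i}{z_i}\sum_h\pi_h\lambda_h\,\varphi(d(h,i))\le0 .$$

This proves Lemma 4(c), and with it Theorems 1 and 2. ∎
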